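\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf \large Unbounded density in steady compressible flow along a no-slip wall}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm

{\bf Abstract.} For the steady compressible Navier-Stokes equations, an upper bound for the density is known in the interior of the domain, and up to the boundary under Navier slip conditions. We show that it fails at a no-slip wall, even a flat one. For arbitrary viscosities and every sufficiently large adiabatic exponent we construct a planar finite energy weak solution, driven by H\"older continuous forces, whose density blows up like a power at one boundary point. Outside a small neighborhood of that point the flow can be the rest state or the Poiseuille flow. Three dimensional examples follow. The singularity is a discretely self-similar solution of the unforced compressible Stokes system. We find it by solving a linear problem for the effective viscous flux in a layered medium and applying the Schauder fixed point theorem.

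\section{Introduction}

The theory of steady viscous compressible flows has two branches with little between them. For data of arbitrary size there are weak solutions, see \cite{PL}, \cite{NoS}, \cite{JZ}, \cite{PW}, and \cite{FN} for inflow problems with a hard sphere pressure. Regular solutions are known for small data or near special flows \cite{BdV}, \cite{KK}, \cite{MP}. In particular, Mucha and Piasecki \cite{MP} obtained them near a Poiseuille type flow in a pipe. They impose the Navier slip condition, which keeps the velocity away from zero on the wall. The classical no-slip condition is the formal limit of infinite friction and lies outside their method.

The first step from a weak solution toward a regular one is an upper bound for the density. For the pressure $\rho^\gamma$ and bounded forces, Lions \cite[Chapter 6]{PL} obtained such a bound in the interior of the domain, for $\gamma>1$ in two dimensions and $\gamma>3$ in three; see also \cite{No}. For the same exponents and the slip condition, Mucha and Pokorn\'y \cite{MPo}, \cite{PoM} constructed solutions with density bounded in the whole domain. These proofs rest on a bound for the effective viscous flux. The slip condition gives boundary information on the vorticity, and hence on the flux, while the no-slip condition does not. As far as we know, it has remained open whether the density of a steady weak solution must be bounded up to a no-slip wall.

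For the evolutionary system the no-slip wall is known to cause a loss of regularity. Near the wall the flux contains a singular integral of the pressure \cite{Pe}, \cite{WZ}, and an initial density jump which meets the wall transversally rules out a Lipschitz velocity \cite{W}; see \cite{HP} for an earlier model problem. There the singularity is placed in the initial density. A steady problem offers no such choice, because the density has to be transported by the very velocity which it generates.

In this article we answer the question in the negative. We consider the system
\begin{equation}\label{main}
\begin{array}{lcl}
\dv(\rho v\otimes v)-\mu\Delta v-(\mu+\nu)\nabla\dv v+\nabla\rho^\gamma=\rho f+g & \mbox{in} & \Omega,\\
\dv(\rho v)=0 & \mbox{in} & \Omega,\\
v=\bar V & \mbox{on} & \partial\Omega,\\
\rho=\bar\rho & \mbox{on} & \Gamma_{in},
\end{array}
\end{equation}
where $\Omega$ is a bounded Lipschitz domain, $\bar\rho>0$ is a constant, and $\Gamma_{in}$, $\Gamma_{out}$ are the parts of $\partial\Omega$ where $\bar V\cdot n<0$, $\bar V\cdot n>0$. Throughout the paper the viscosities are fixed and satisfy only
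$$
\mu>0,\qquad 2\mu+\nu>0 .
$$
By a \emph{weak solution} we mean a pair with $\rho\ge0$, $\rho^\gamma\in L_2(\Omega)$, $v\in W^1_2(\Omega)$, which satisfies (\ref{main})$_1$ in distributions, (\ref{main})$_3$ in the sense of traces, and the renormalized continuity equation
\begin{equation}\label{renorm}
\int_\Omega \big[\beta(\rho)v\cdot\nabla\phi-(\rho\beta'(\rho)-\beta(\rho))\,\phi\dv v\big]=\int_{\Gamma_{in}}\beta(\bar\rho)\,\phi\,\bar V\cdot n
\end{equation}
for all $\phi\in C^1(\bar\Omega)$ vanishing on $\Gamma_{out}$ and all $\beta\in C^1[0,\infty)$ with $|\beta|+|\rho\beta'|\le C(1+\rho^\gamma)$. For $\bar V=0$ this is the usual Dirichlet problem. Our main result is the following.

\begin{tw}\label{t1}
There is $\alpha_0\in(0,\frac14]$ such that for each $\alpha\in(0,\alpha_0]$ there is $\gamma_0(\alpha)>1$ with the following property. Let $\gamma\ge\gamma_0(\alpha)$. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain whose boundary contains an open segment $\Gamma_0$, and let $B$ be a disc centered at a point $x_0\in\Gamma_0$. Let $\bar\rho>0$, and let $\bar V\in C^\infty(\bar\Omega)$ be solenoidal and vanish on $\Gamma_0$. Then there exist forces $f,g\in C^{1/4}(\bar\Omega)$, with $g=0$ near $x_0$, and a weak solution of (\ref{main}) such that
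\begin{enumerate}
\item[(i)] $(\rho,v)=(\bar\rho,\bar V)$ outside $B$;
\item[(ii)] $v\in C^{2,1/4}$ and $\rho^\gamma\in C^{1,1/4}$ locally in $\bar\Omega\setminus\{x_0\}$, and $\nabla v,\rho^\gamma\in L_q(\Omega)$ for $q<2/\alpha$;
\item[(iii)] near $x_0$ we have $\rho^\gamma\ge c|x-x_0|^{-\alpha}$ in a sector with vertex $x_0$, and $|\nabla v|\ge c|x-x_0|^{-\alpha}$ on $\Gamma_0$, with $c>0$.
\end{enumerate}
In particular $\rho\notin L_q(\Omega)$ for $2\gamma/\alpha\le q\le\infty$. If $\bar V=0$, the solution satisfies the energy equality, and by the choice of $\bar\rho$ its total mass can be any positive number.
\end{tw}

\begin{cor}\label{c1}
Let $\alpha\in(0,\alpha_0]$ and $\gamma\ge\gamma_0(\alpha)$. The three dimensional no-slip problem has a weak solution with unbounded density in each of the following settings:
\begin{enumerate}
\item[(a)] in the periodic pipe $\Omega\times(\R/\mathbb Z)$ with $\Omega$ as above, for some $f,g\in C^{1/4}$;
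\item[(b)] in any bounded Lipschitz domain in $\R^3$ whose boundary contains an open piece of a plane, for some $f\in C^{1/4}$ and some $g$ which belongs to $L_q$ for all $q<2/\alpha$.
\end{enumerate}
\end{cor}

Some comments are in order. Large $\gamma$ is the range in which the interior bound and the bound for the slip problem both hold. The singularity is therefore due to the boundary condition. It is not caused by a corner, by inertia, or by the inflow data. Taking for $\Omega$ a rectangle and for $\bar V$ the parabolic profile, we get a singular solution which is exactly the classical Poiseuille flow near the inlet and the outlet.

The result has its limits. Our $\gamma_0$ is large and not explicit, and we say nothing about exponents such as $5/3$. The forces are not small, the density vanishes on the wall just upstream of $x_0$, and we do not exclude that the same data admit another solution with bounded density. In part (b) of the corollary $g$ has any prescribed finite integrability, but is not claimed to be bounded.

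Theorem \ref{t1} is derived from an exact solution without any force. Write $z=x+iy=re^{i\theta}$ and $\HH=\{y>0\}$. We call $\R\setminus\{0\}$ the wall, and we say that a function $F$ on $\bar\HH\setminus\{0\}$ has \emph{degree} $d$ if $F(4z)=4^dF(z)$.

\begin{tw}\label{t2}
Let $\alpha\in(0,\alpha_0]$ and $\gamma\ge\gamma_0(\alpha)$. There exist a function $p\ge0$ of degree $-\alpha$ and a vector field $u$ of degree $1-\alpha$, locally of class $C^{1,1/4}$ and $C^{2,1/4}$ in $\bar\HH\setminus\{0\}$, such that
\begin{equation}\label{stokes}
\begin{array}{lcl}
-\mu\Delta u-(\mu+\nu)\nabla\dv u+\nabla p=0 & \mbox{in} & \HH,\\
u\cdot\nabla p+\gamma p\dv u=0 & \mbox{in} & \HH,\\
u=0 & \mbox{on} & \partial\HH .
\end{array}
\end{equation}
Moreover $u^{(1)}\ge y\,r^{-\alpha}$ in $\HH$, and $p\ge\frac18r^{-\alpha}$ in a sector $0\le\theta\le\theta_0$.
\end{tw}

Here is the idea of the proof. The effective viscous flux $G$ is harmonic, and along the streamlines $p$ obeys a logistic equation with the equilibria $0$ and $G$. For large $\gamma$ the pressure passes from $0$ to $G$ across a thin front, as in the two-phase model of Lions and Masmoudi \cite{LM}. We are free to choose where this happens on each streamline. For small $\alpha$ the flow is dominated by a horizontal shear, so any graph $x=X(y)$ can serve as the front. In the limit we are left with a linear problem for $G$, which produces two real numbers $a$ and $b$. The first is an obstruction to self-similarity and must vanish. The second gives the direction of the shear and must be positive, so that the gas crosses the front from the rarefied side. The direct contribution of the front to $b$ is always negative, and this is the main difficulty. We overcome it with a front made of long horizontal fingers. The fingers form a layered medium, in which the sign of the response to a thin disturbance on the wall depends on where the disturbance is placed.

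Section 2 reduces (\ref{stokes}) to equations for $p$ and $G$ and solves the continuity equation. In Section 3 we construct the front and solve the linear problem. Section 4 contains the fixed point argument and the passage to bounded domains. Two lemmas on the Bergman projection are proved in the Appendix.

We close with notation. A function of a given degree is determined by its values on $A=\{1\le r\le4,\ y\ge0\}$. We write $|F|_0$ for its supremum on $A$ and $|F|_s$ for its norm in $C^s(A)$, where $C^{5/4}=C^{1,1/4}$ and $C^{9/4}=C^{2,1/4}$. Membership in $C^s$ is always meant locally in $\bar\HH\setminus\{0\}$. We use repeatedly that a function with gradient $O(y^{-3/4})$ belongs to $C^{1/4}$. Functions of degree $0$ and vector fields of degree $1$ live on the compact cylinder $\MM$ with coordinates $(\log r \bmod \log4,\ \theta)$. For real functions whose degrees add up to $-2$ we put
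$$
\langle F_1,F_2\rangle=\int_AF_1F_2\,dx\,dy,\qquad \|F\|^2=\langle F,F\rangle .
$$
Here $A$ may be replaced by $\{1\le y<4\}$ or by $\HH\cap\{1\le|x|<4\}$. A holomorphic function of degree $0$ has a Laurent expansion $\sum c_nz^{in\xi}$, $\xi=2\pi/\log4$. The coefficient $c_0$ is its average with respect to $dr/r$ on any ray, and we call it the mean. The letters $C,c$ denote positive constants, which may depend on $\mu,\nu$.

\section{Preliminaries}

In this section we express the velocity through the pressure and a holomorphic function. Then we solve the continuity equation along the streamlines, with a prescribed front.

\subsection{Reformulation of the problem}

Put
$$
\eta=2\mu+\nu,\qquad \kappa=\frac{\mu}{\mu+\eta}\in(0,1),\qquad G=p-\eta\dv u .
$$
The left side of (\ref{stokes})$_1$ equals $\nabla G-\mu\nabla^\perp\rot u$, where $\nabla^\perp=(-\partial_y,\partial_x)$. Hence (\ref{stokes})$_1$ says that $W=G-i\mu\rot u$ is holomorphic, and (\ref{stokes})$_2$ becomes
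\begin{equation}\label{logistic}
\eta\,u\cdot\nabla p=\gamma\,p\,(G-p).
\end{equation}
The no-slip condition will be encoded by the differentiated Bergman projection
$$
\PP F(z)=\frac4\pi\int_\HH\frac{F(w)}{(z-\bar w)^3}\,dw ,
$$
where $dw$ is the area element. If $F$ has degree $-\alpha$, then $\PP F$ is holomorphic of degree $-1-\alpha$. The next lemma adapts classical facts (cf. \cite{DS}) to our setting. Its proof is in the Appendix.

\begin{lem}\label{lP}
Let $0\le\alpha\le\frac14$, and let $F$ have degree $-\alpha$ and be bounded on $A$. Then, with constants independent of $\alpha$:
\begin{enumerate}
\item[(a)] $|\PP F(z)|\le C|F|_0/\operatorname{dist}(\bar z,\operatorname{supp}F)$ for $z\in A$;
\item[(b)] $|\PP F|_{1/4}\le C|F|_{5/4}$, and $|y\PP F|_s\le C|F|_s$ for $s=\frac14,\frac54$;
\item[(c)] if $F=0$ for $\sin\theta<d$, then $|\PP F|_{1/4}\le C(d)\|F\|_{L_1(A)}$;
\item[(d)] the first bound in (b) and the bound in (c) hold for $z^\alpha\PP F-\PP(r^\alpha F)$ in place of $\PP F$, with an additional factor $\alpha$ on the right.
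\end{enumerate}
Furthermore, if $W$ is holomorphic in $\HH$ and $|W|\le C(r^{-1}+r^{1/2})$, then
\begin{equation}\label{repr}
\PP(\re W)=W' .
\end{equation}
\end{lem}

Now let $p$ be real and $W$ holomorphic, both of degree $-\alpha$ and of class $C^{5/4}$, with no relation between them. We set $G=\re W$ and define a velocity $u=u[p,W]$ by
\begin{equation}\label{vel}
u^{(1)}+iu^{(2)}=\frac i\mu\,y\,\overline W+\overline{\VV F},\qquad F=\frac1\eta\Big(p-\frac G\kappa\Big),
\end{equation}
where
$$
\VV F(z)=\frac1{2\pi}\int_\HH\frac{(z-\bar z)^2}{(z-w)(\bar z-w)^2}\,F(w)\,dw .
$$

\begin{lem}\label{lV}
The field $u$ has degree $1-\alpha$, belongs to $C^{9/4}$ and vanishes on the wall. Uniformly in $\alpha\in[0,\frac14]$,
\begin{equation}\label{estV}
|\VV F|\le C\,y\,r^{-\alpha}|F|_0,\qquad |\VV F|_{s+1}\le C|F|_s\quad\mbox{for } s=\tfrac14,\tfrac54 .
\end{equation}
If in addition
\begin{equation}\label{wall}
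W'=\kappa\,\PP p,
\end{equation}
then $\eta\dv u=p-G$ and (\ref{stokes})$_1$ holds.
\end{lem}

\emph{Proof.} Let $z\in A$. The region $|w|<\frac12$ contributes $O(y^2)|F|_0$ to $\VV F(z)$, and by scaling $\int_\HH|z-w|^{-1}|\bar z-w|^{-2}dw=C/y$. This gives the first estimate. Since $\partial_{\bar z}(z-w)^{-1}=\pi\delta_w$ and
$$
\partial_{\bar z}\frac{(z-\bar z)^2}{(\bar z-w)^2}=-\frac{2(z-\bar z)(z-w)}{(\bar z-w)^3},
$$
we have
\begin{equation}\label{dbar}
2\partial_{\bar z}\VV F=F-iy\,\overline{\PP F}.
\end{equation}
Thus $\Delta\VV F=2\partial_z(F-iy\overline{\PP F})$ and $\VV F=0$ on the wall. The second estimate follows from Lemma \ref{lP}(b) and the local boundary Schauder theory for the Poisson equation \cite[Chapters 4, 8]{GT}. The Cauchy estimates give $|W''|\le Cy^{-3/4}$ and $|W'''|\le Cy^{-7/4}$ on $A$, so $y\overline W\in C^{9/4}$ as well.

If (\ref{wall}) holds, then $\PP F=0$ by (\ref{repr}). From (\ref{vel}) and (\ref{dbar}) we get
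$$
\dv u+i\rot u=2\partial_z(u^{(1)}+iu^{(2)})=\overline W/\mu+F .
$$
As $1/(\kappa\eta)=1/\mu+1/\eta$, this means that $\eta\dv u=p-G$ and $W=G-i\mu\rot u$. $\square$

\smallskip
To prove Theorem \ref{t2} we therefore have to solve (\ref{logistic}) and (\ref{wall}) with $u=u[p,W]$.

\subsection{The pressure along the streamlines}

A \emph{front} is a smooth function $X$ on $(0,\infty)$ with $X(4y)=4X(y)$. We put $X(0)=0$, denote by $\chi_X$ the indicator of $\{x>X(y)\}$, and by $\Gamma_X$ the curve $\{x=X(y),\ y>0\}$. On $\MM$ this is a closed curve which does not meet the wall. Thus $\chi_X=1$ near $\theta=0$ and $\chi_X=0$ near $\theta=\pi$.

\begin{lem}\label{lT}
Let $0<\alpha\le\frac14$ and $K\ge1$. Let $X$ be a front, $G$ a harmonic function of degree $-\alpha$, and $u$ a field of degree $1-\alpha$ vanishing on the wall, such that
\begin{equation}\label{hyp}
\begin{array}{c}
\|X\|_{C^2[1,4]}+|G|_{5/4}+|u|_0\le K,\qquad |u|_{5/4}\le K\gamma^{2/5},\\[4pt]
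\frac12\le r^\alpha G\le2,\qquad u^{(1)}-X'(y)u^{(2)}\ge y\,r^{-\alpha}.
\end{array}
\end{equation}
If $\gamma$ is large enough in terms of $K$, then (\ref{logistic}) has a solution $p=\mathcal S(X,G,u)$ of degree $-\alpha$ with
\begin{equation}\label{pbounds}
\tfrac18\chi_X\le r^\alpha p\le3,\qquad |p|_{5/4}\le\gamma^2 .
\end{equation}
For fixed $\gamma$ the map $\mathcal S$ is continuous on the set (\ref{hyp}) with respect to the uniform norms. Moreover, let $\zeta(\theta)$ be a fixed smooth function whose support stays at a fixed positive distance from $\Gamma_X$ in $\MM$. Then, uniformly in $X,G,u$,
\begin{equation}\label{plimit}
\|p-\chi_XG\|_{L_1(A)}+|\zeta\,(p-\chi_XG)|_{5/4}\to0\qquad\mbox{as }\gamma\to\infty .
\end{equation}
\end{lem}

\emph{Proof.} Constants depend on $K$, and $\Lambda=\gamma^{2/5}$. Consider a vector field on $\MM$ which vanishes on the wall and has $C^{5/4}$ norm at most $C\Lambda$. By the Gronwall lemma, its flow $\Phi_t$ satisfies
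\begin{equation}\label{flow}
|F\circ\Phi_t|_{5/4}\le Ce^{C\Lambda|t|}|F|_{5/4}
\end{equation}
for functions $F$ of degree $0$. We construct $p$ as a product $p_*S$.

\emph{Step 1: a solution close to $G$.} Let $v_0=\eta u/G$ and $k=v_0\cdot\nabla\log G$. On $A$ we have $|u|\le C\Lambda y$, and $|\nabla^2G|+y|\nabla^3G|\le Cy^{-3/4}$ because $G$ is harmonic. Hence the gradient of $u\cdot\nabla^2G$ is $O(\Lambda y^{-3/4})$, and
$$
|v_0|_{5/4}+|k|_{5/4}\le C\Lambda .
$$
The inverse of $\gamma+v_0\cdot\nabla$ is $F\mapsto\int_0^\infty e^{-\gamma t}F\circ\Phi_{-t}\,dt$, where $\Phi$ is the flow of $v_0$. By (\ref{flow}) its norm on $C^{5/4}$ is at most $C/\gamma$. By contraction, the equation
$$
v_0\cdot\nabla w+\gamma w=k(1+w)
$$
has a solution of degree $0$ with $|w|_{5/4}\le C\Lambda/\gamma$. It is unique among $C^1$ functions of degree $0$. The function $p_*=G/(1+w)$ satisfies $v_0\cdot\nabla\log p_*=\gamma(1-p_*/G)$, which is (\ref{logistic}), and
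\begin{equation}\label{pstar}
|p_*-G|_{5/4}\le C\gamma^{-3/5}.
\end{equation}

\emph{Step 2: the transition.} From now on $\Phi$ is the flow of $v_*=\eta u/p_*$. We have $|v_*|_0\le C$ and $|v_*|_{5/4}\le C\Lambda$. By (\ref{hyp}), $x-X(y)$ increases strictly along the trajectories in $\HH$. Hence each trajectory meets $\Gamma_X$ at most once, and does so uniformly transversally. Define $\tau(z)$ by $\Phi_{-\tau(z)}(z)\in\Gamma_X$. If the trajectory misses $\Gamma_X$, put $\tau=+\infty$ where $\chi_X=1$ and $\tau=-\infty$ where $\chi_X=0$. Then $\tau\circ\Phi_t=\tau+t$. We set
$$
S=\Sigma(\gamma\tau),\qquad \Sigma(t)=(1+e^{-t})^{-1}.
$$

For $|t|\le2/\gamma$ we have $D\Phi_t=\mathrm{Id}+O(\Lambda/\gamma)$. So the injective map $(z,t)\mapsto\Phi_t(z)$ on $\Gamma_X\times(-2/\gamma,2/\gamma)$ has a bounded differential with a bounded inverse, and this differential has $C^{1/4}$ norm at most $C\Lambda$. Consequently, on the disc of radius $c/\gamma$ about any point with $|\tau|\le1/\gamma$, we have $|\nabla\tau|\le C$ and $\|\nabla\tau\|_{C^{1/4}}\le C\Lambda$. If $\sigma\in C^2(\R)$ is constant on $(-\infty,-1]$ and on $[1,\infty)$, it follows that
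$$
|\sigma(\gamma\tau)|_{5/4}\le C(\gamma^{5/4}+\gamma\Lambda)\|\sigma\|_{C^2}\le C\gamma^{7/5}\|\sigma\|_{C^2}.
$$
Applying a partition of unity to $\Sigma'$, we write $\Sigma(t)=\sum_{j\in\mathbb Z}\sigma_j(t-j)$, with functions $\sigma_j$ of this kind and $\|\sigma_j\|_{C^2}\le Ce^{-|j|}$. Then
\begin{equation}\label{series}
S=\sum_j\sigma_j(\gamma\tau)\circ\Phi_{-j/\gamma},
\end{equation}
and by (\ref{flow}) the $j$-th term has $C^{5/4}$ norm at most $C\gamma^{7/5}e^{-|j|/2}$. Hence $|S|_{5/4}\le C\gamma^{7/5}$. Along the trajectories $v_*\cdot\nabla S=\gamma S(1-S)$, so $p=p_*S$ satisfies
$$
\eta\,u\cdot\nabla p=\gamma p(G-p_*)+\gamma p\,p_*(1-S)=\gamma p(G-p).
$$
Since $\frac12\chi_X\le S\le1$, we obtain (\ref{pbounds}) for large $\gamma$.

\emph{Step 3: the limit and continuity.} As $v_*$ is bounded, $|\tau|\ge c\operatorname{dist}(\cdot,\Gamma_X)$. Together with $|S-\chi_X|\le e^{-\gamma|\tau|}$ this gives $\|S-\chi_X\|_{L_1(A)}\le C/\gamma$. Near $\operatorname{supp}\zeta$ the terms of (\ref{series}) with $|j|\le c\gamma$ are locally constant, so $|\zeta(S-\chi_X)|_{5/4}\le C\gamma^{7/5}e^{-c\gamma}$. With (\ref{pstar}) this proves (\ref{plimit}).

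Finally, $S$ is the only $C^1$ solution of $v_*\cdot\nabla S=\gamma S(1-S)$ which takes values in $[\frac12,1]$ where $\chi_X=1$ and in $[0,\frac12]$ where $\chi_X=0$. Indeed, such a solution equals $\frac12$ on $\Gamma_X$, and the only solutions of the logistic equation which stay in one of these intervals for all times are $1$ and $0$. If the data converge uniformly within the set (\ref{hyp}), then the pairs $(w,S)$ are precompact in $C^1$, and the two uniqueness statements identify their limit. Hence $\mathcal S$ is continuous. $\square$

\section{A priori bounds and solution of the linear problem}

Let $\XX$ be the space of holomorphic functions of degree $0$, of class $C^{5/4}$ and with mean zero. Let $\YY$ be the space of holomorphic functions of degree $-1$ and of class $C^{1/4}$. Both are regarded as real Banach spaces. We shall look for $W$ in the form
\begin{equation}\label{Walpha}
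W_\alpha=z^{-\alpha}\Big(1+\frac{ib}\alpha+H\Big),\qquad b\in\R,\quad H\in\XX .
\end{equation}
Up to an imaginary constant, $W_\alpha$ tends as $\alpha\to0$ to
$$
W_0=1-ib\log z+H,\qquad\mbox{with}\qquad G_0=\re W_0=1+b\theta+\re H .
$$
In view of (\ref{plimit}), the limit of (\ref{wall}) is the case $a=0$ of the linear problem
\begin{equation}\label{lin}
W_0'=\kappa\,\PP(\chi G_0)+\frac az ,\qquad (a,b,H)\in\R^2\times\XX .
\end{equation}
We also write it as $L_\chi(a,b,H)=\kappa\PP\chi$, where
$$
L_\chi(a,b,H)=H'-\frac{a+ib}z-\kappa\,\PP\big(\chi\,(b\theta+\re H)\big).
$$
The aim of this section is the following theorem.

\begin{tw}\label{t3}
There are fronts $X_s$, $s\in[-1,1]$, depending continuously on $s$ in $C^2[1,4]$, such that for $\chi=\chi_{X_s}$ the operator $L_\chi:\R^2\times\XX\to\YY$ is an isomorphism, continuous in $s$, and the solution $(a_s,b_s,H_s)$ of (\ref{lin}) satisfies
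\begin{equation}\label{signs}
b_s>0,\qquad |G_0-1|_0<\tfrac14\qquad\mbox{for all }s,\qquad\qquad a_{-1}<0<a_1 .
\end{equation}
\end{tw}

We need two identities for the scalar product. They are proved in the Appendix.

\begin{lem}\label{lS}
(a) Each $F\in\YY$ has the form $F(z)=\int_0^\infty n(k)e^{ikz}dk$ with $n(4k)=n(k)$ and $n\in L_2(1,4)$. If $F_1,F_2\in\YY$ correspond to $n_1,n_2$, and $\lambda(y)$ is bounded and real with $\lambda(4y)=\lambda(y)$, then
\begin{equation}\label{planch}
\langle\lambda\re F_1,\re F_2\rangle=\frac\pi2\re\int_1^4m\,n_1\bar n_2\,\frac{dk}k,\qquad m(k)=\int_0^\infty2ke^{-2ky}\lambda(y)\,dy .
\end{equation}
(b) Let $Q$ be bounded, real and of degree $0$, with $\PP Q\in\YY$. If $\varphi=\re F$ with $F\in\YY\cap C^1$, then
\begin{equation}\label{dual}
\langle\re\PP Q,\varphi\rangle=-\langle Q,\partial_x\varphi\rangle .
\end{equation}
\end{lem}

The numbers $b$ and $a$ will be detected by the functions
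$$
\varphi_1=\re\frac iz=\frac y{r^2},\qquad \varphi_2=\re\frac1z=\frac x{r^2},
$$
which correspond to $n=1$ and $n=-i$. Indeed, $h=\partial_xG_0=\re H'-b\varphi_1$ and $zH'$ has mean zero, so
\begin{equation}\label{modes}
\langle h,\varphi_1\rangle=-b\|\varphi_1\|^2,\qquad \langle h,\varphi_2\rangle=0 .
\end{equation}

\subsection{The layered medium and the front}

From now on $\lambda(y)$ is the indicator of $\bigcup_{j\in\mathbb Z}[4^j,2\cdot4^j)$, and $m$ is given by (\ref{planch}). Since $0\le m\le1$, we can define
$$
F^*(z)=\int_0^\infty\frac{e^{ikz}}{1-\kappa m(k)}\,dk,\qquad \varphi_1^*=\re F^*,\qquad\varphi_2^*=\im F^* .
$$
The function $m$ is holomorphic for $\re k>0$, and $|m(k)|\le1/\cos(\arg k)$. So the ray of integration can be rotated slightly in either direction, and $F^*$ continues holomorphically across the wall. It has degree $-1$. The function $\varphi_1^*$ is even in $x$ and $\varphi_2^*$ is odd. By (\ref{planch}), used with $\lambda$ and with the constant $1$,
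\begin{equation}\label{adj}
\langle(1-\kappa\lambda)\varphi_j^*,\re F\rangle=\langle\varphi_j,\re F\rangle\quad\mbox{for }F\in\YY,\qquad
\langle\varphi_2,\varphi_1^*\rangle=0,\qquad\langle\varphi_2,\varphi_2^*\rangle>0 .
\end{equation}
In a homogeneous medium $\varphi_1^*$ would be a multiple of $\varphi_1$, positive in $\HH$ and zero on the wall. The next lemma shows that the layers make it change sign. This is the source of the singularity.

\begin{lem}\label{lsign}
There is a smooth positive function $\omega$ on $(0,\infty)$, with $\omega(4x)=\omega(x)$, such that
$$
I_1:=\int_1^4\omega(x)\varphi_1^*(x,0)\,dx<0,\qquad I_2:=\int_1^4\omega(x)\varphi_2^*(x,0)\,dx\ne0 .
$$
\end{lem}

\emph{Proof.} The mean of $zF^*$ is the same on all rays, and $F^*(it)>0$ for $t>0$. Hence
$$
\int_1^4\varphi_1^*(x,0)\,dx=0,\qquad \int_1^4\varphi_2^*(x,0)\,dx=\int_1^4F^*(it)\,dt>0 .
$$
Suppose that $\varphi_1^*=0$ on the wall. Then $\re(zF^*)$ is harmonic on $\MM$ and vanishes on $\partial\MM$, so $zF^*$ is constant. Then $m$ is constant, and by uniqueness for the Laplace transform so is $\lambda$, which is false. Hence $\varphi_1^*(\cdot,0)$ is negative on a subinterval of $(1,4)$. The function $\varphi_2^*(\cdot,0)$ is analytic and not identically zero, so it is nonzero at some point of that interval. It suffices to take $\omega$ concentrated near this point. $\square$

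\smallskip
Put
$$
T(x)=\int_0^x\omega,\qquad \ell_-(y)=\int_0^y\lambda,\qquad \ell_+(y)=\int_0^y(1-\lambda).
$$
These functions have degree $1$, and $y/3\le\ell_\pm(y)\le2y/3$. For small $\delta>0$ and $s\in[-1,1]$ let $\delta_\pm=(2\pm s)\delta$ and
$$
\tilde X_s(y)=\left\{\begin{array}{rl}
-T^{-1}(\ell_-(y)/\delta_-) & \mbox{if }\lambda(y)=1,\\[2pt]
T^{-1}(\ell_+(y)/\delta_+) & \mbox{if }\lambda(y)=0.
\end{array}\right.
$$
This function has jumps, which will be smoothed at the very end. Until then $\chi$ denotes the indicator of $\{x>\tilde X_s(y)\}$, and all constants are independent of $\delta$ and $s$. We record three properties. First,
\begin{equation}\label{geom1}
c\,y/\delta\le|\tilde X_s(y)|\le C\,y/\delta,\qquad c/\delta\le|\tilde X_s'(y)|\le C/\delta\quad\mbox{between the jumps}.
\end{equation}
Hence $\chi=1$ for $\theta<c\delta$, $\chi=0$ for $\theta>\pi-c\delta$, and $\chi=\lambda$ for $y>C\delta|x|$. Second, $\chi-\lambda$ has the sign of $x$, and
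\begin{equation}\label{geom2}
\int_0^\infty(\chi-\lambda)(\pm x,y)\,dy=\pm\delta_\pm T(x)\qquad\mbox{for }x>0 .
\end{equation}
Third, for harmonic $\varphi$ of degree $-1$,
\begin{equation}\label{trace}
\int_1^4|\varphi(\tilde X_s(y),y)|\,dy\le C\delta^{1/2}\|\varphi\| .
\end{equation}
Indeed, by (\ref{geom1}) the curve consists of two graphs over $x$-intervals of length at most $C/\delta$, and $dy\le C\delta|dx|$ on them. The mean value property on discs of radius $\frac12$ bounds $\int\varphi^2|dx|$ over these graphs by $C\|\varphi\|^2$. Now (\ref{trace}) follows from the Schwarz inequality.

\subsection{A priori bounds}

Let $\bar\chi(\theta)$ be a smooth function equal to $\chi$ near the wall. Writing $\chi=\bar\chi+(\chi-\bar\chi)$ and using Lemma \ref{lP}(b),(c), we see that $\PP\chi\in\YY$ and that $L_\chi:\R^2\times\XX\to\YY$ is bounded.

\begin{lem}\label{lA}
Let $j\in\{0,1\}$, let $L_\chi(a,b,H)=j\kappa\PP\chi$, and put $G=j+b\theta+\re H$. For small $\delta$,
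\begin{equation}\label{apriori}
|a|+|b|+|G-j|_0\le C\,\delta^{1/2}\log(1/\delta)\,|G|_0 .
\end{equation}
\end{lem}

\emph{Proof.} Let $W=j-ib\log z+H$ and $h=\partial_xG=\re W'$. The equation reads $W'=\kappa\PP(\chi G)+a/z$. By (\ref{dual}),
\begin{equation}\label{weak1}
\langle h,\varphi\rangle=-\kappa\langle\chi G,\partial_x\varphi\rangle+a\langle\varphi_2,\varphi\rangle
\end{equation}
for $\varphi=\re F$, $F\in\YY\cap C^1$. Integrating by parts along the horizontal lines of the strip $1\le y<4$, we get
\begin{equation}\label{weak2}
\langle h,\varphi\rangle=\kappa\langle\chi h,\varphi\rangle+\kappa\int_1^4(G\varphi)(\tilde X_s(y),y)\,dy+a\langle\varphi_2,\varphi\rangle .
\end{equation}
This extends to all $F\in\YY$, since the Fej\'er means of the Laurent series of $zF$ converge uniformly. We take $\varphi=h$. By (\ref{modes}) and (\ref{trace}),
$$
(1-\kappa)\|h\|^2\le C\delta^{1/2}|G|_0\|h\| .
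$$
Taking next $\varphi=\varphi_2$ and using (\ref{modes}) again, we arrive at
\begin{equation}\label{energy}
|a|+|b|+\|h\|\le C\delta^{1/2}|G|_0 .
\end{equation}

By (\ref{planch}), $\|\im W'\|=\|h\|$, so the mean value property gives $|\nabla G|\le C\|h\|/y$. The average of $G-j$ on the ray $\theta=\pi/2$ is $\pi b/2$. Integrating along this ray and then along circles, we obtain the bound (\ref{apriori}) for $|G-j|$ in the region $\sin\theta\ge\delta^2$.

Two thin sectors remain. Near $\theta=\pi$ the equation and Lemma \ref{lP}(a) give $r|W'|\le C|G|_0/\delta$, because $\chi=0$ for $\theta>\pi-c\delta$. Near $\theta=0$ we get the same bound from
$$
(1-\kappa)W'=-\kappa\PP((1-\chi)G)+a/z,
$$
which follows from (\ref{repr}). So $G$ varies by at most $C\delta|G|_0$ across either sector. $\square$

\subsection{Solution of the linear problem}

\emph{Proof of Theorem \ref{t3}.} \emph{Solvability.} Split $H=H_++H_-$ into the parts of its Laurent series with $n>0$ and with $n<0$. Since $|z^{in\xi}|=e^{-n\xi\theta}$, the function $H_+$ continues holomorphically past $\theta=\pi$, and $H_-$ past $\theta=0$. All their derivatives away from the opposite side are bounded by $C|H|_0$. In particular the splitting is bounded on $\XX$. Now
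$$
\chi\re H-\re H_+=\bar\chi\re H_--(1-\bar\chi)\re H_++(\chi-\bar\chi)\re H .
$$
By Lemma \ref{lP}(b),(c), the image of the right side under $\PP$ has norm at most $C(\delta)|H|_0$ in $\YY$, so it depends compactly on $H\in\XX$. By (\ref{repr}), $L_\chi$ is thus a compact perturbation of the isomorphism
$$
(a,b,H)\mapsto(1-\kappa)H_+'+H_-'-(a+ib)/z .
$$
For small $\delta$, Lemma \ref{lA} with $j=0$ shows that $L_\chi$ is injective. Hence it is an isomorphism. The same lemma with $j=1$ shows that the solution of (\ref{lin}) satisfies $|G_0-1|_0\to0$ as $\delta\to0$, uniformly in $s$.

\emph{Signs of $a$ and $b$.} We use (\ref{weak1}) with $G=G_0$ and $\varphi=\varphi_j^*$, $j=1,2$. Since $\lambda$ does not depend on $x$, we have $-\langle\lambda G_0,\partial_x\varphi_j^*\rangle=\langle\lambda h,\varphi_j^*\rangle$. So (\ref{adj}) gives
$$
\langle h,\varphi_j\rangle=-\kappa\langle(\chi-\lambda)G_0,\partial_x\varphi_j^*\rangle+a\langle\varphi_2,\varphi_j^*\rangle .
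$$
We compute the first product on the right over $\{1\le|x|<4\}$. There $\chi-\lambda$ is supported in $y\le C\delta$, the function $\varphi_j^*$ is smooth up to the wall, and $G_0=1+o(1)$. By (\ref{geom2}),
\begin{align*}
\langle(\chi-\lambda)G_0,\partial_x\varphi_j^*\rangle
&=\int_1^4T(x)\,\frac d{dx}\big[\delta_+\varphi_j^*(x,0)+\delta_-\varphi_j^*(-x,0)\big]dx+o(\delta)\\
&=-\int_1^4\omega(x)\big[\delta_+\varphi_j^*(x,0)+\delta_-\varphi_j^*(-x,0)\big]dx+o(\delta).
\end{align*}
The boundary terms cancel because $T\varphi_j^*$ has degree $0$. Using the parities, (\ref{modes}) and (\ref{adj}), we conclude that, uniformly in $s$,
\begin{equation}\label{asympt}
b\,\|\varphi_1\|^2=-4\kappa\delta I_1+o(\delta),\qquad
a\,\langle\varphi_2,\varphi_2^*\rangle=-2\kappa\delta sI_2+o(\delta).
\end{equation}
By Lemma \ref{lsign} we can fix $\delta$ so small that (\ref{signs}) holds, after replacing $s$ by $-s$ if necessary.

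\emph{Smoothing.} Define $X_s$ by mollifying $\tilde X_s(y)/y$ in the variable $\log y$. These are fronts, continuous in $s$ with values in $C^2[1,4]$, and $|X_s(y)|\le Cy/\delta$. So $\chi_{X_s}=\chi$ in a fixed neighborhood of the wall. As the mollification parameter tends to zero, $\chi_{X_s}\to\chi$ in $L_1(A)$, uniformly in $s$. By Lemma \ref{lP}(c), $L_\chi$ and $\PP\chi$ are norm continuous under such changes of $\chi$, and also in $s$. Invertibility and the strict inequalities (\ref{signs}) therefore persist for a small mollification parameter. $\square$

\section{Fixed point}

We now fix the fronts of Theorem \ref{t3} and write $\chi_s$, $L_s$ for $\chi_{X_s}$, $L_{\chi_{X_s}}$. We choose first $\alpha$ and then $\gamma$. The parameter $s$ is one of the unknowns, and it serves to make $a$ vanish.

\smallskip
\emph{Proof of Theorem \ref{t2}.} Take $\theta_0>0$ such that all the curves $\Gamma_{X_s}$ lie in $2\theta_0<\theta<\pi-2\theta_0$. Let $\zeta(\theta)$ be smooth, equal to $1$ near $0$ and $\pi$, and equal to $0$ on $[\theta_0,\pi-\theta_0]$. Then $\zeta\chi_s$ is smooth and independent of $s$. By (\ref{signs}) and compactness in $s$, there are positive numbers $b_*$, $R$ and $\varepsilon<\min(|a_{-1}|,a_1)$ such that the convex set
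$$
\mathcal Z=\{(b,H)\in\R\times\XX:\ b_*\le b\le R,\ \ |H|_{5/4}\le R,\ \ |G_0-1|_0\le\tfrac13\}
$$
contains the $\varepsilon$-neighborhood of each $(b_s,H_s)$. Let
$$
\mathcal K=\{p\mbox{ of degree }-\alpha:\ p\in C^{5/4},\ \ 0\le r^\alpha p\le3,\ \ |p|_{5/4}\le\gamma^2\}\times\mathcal Z\times[-1,1].
$$
This set is convex, and compact for the uniform norms. We define a map
$$
\mathcal T:(p,b,H,s)\mapsto(\hat p,\hat b,\hat H,\hat s)
$$
on $\mathcal K$ in three steps. Constants $C$ below are independent of $\alpha$ and $\gamma$.

\emph{The velocity.} Let $W_\alpha$ be given by (\ref{Walpha}), $G_\alpha=\re W_\alpha$ and $u=u[p,W_\alpha]$. We have
$$
r^\alpha G_\alpha=\cos\alpha\theta+b\,\frac{\sin\alpha\theta}\alpha+\re(e^{-i\alpha\theta}H),
$$
and therefore
\begin{equation}\label{Gclose}
|r^\alpha G_\alpha-G_0|_{5/4}\le C\alpha .
\end{equation}
Moreover $ir^\alpha\overline{W_\alpha}=b/\alpha+O(1)$. So (\ref{vel}) and (\ref{estV}) yield
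$$
\Big|u^{(1)}-\frac b{\alpha\mu}\,y\,r^{-\alpha}\Big|+|u^{(2)}|\le C\,y\,r^{-\alpha}.
$$
At this point we use the sign of $b$. Since $b\ge b_*>0$ and $X_s'$ is bounded, for small $\alpha$ both $u^{(1)}$ and $u^{(1)}-X_s'u^{(2)}$ are at least $yr^{-\alpha}$. By interpolation $|p|_{1/4}\le C|p|_0^{4/5}|p|_{5/4}^{1/5}\le C\gamma^{2/5}$, and so (\ref{estV}) gives $|u|_{5/4}\le C\gamma^{2/5}/\alpha$. Thus $(X_s,G_\alpha,u)$ satisfies (\ref{hyp}) with $K=C/\alpha$.

\emph{The pressure.} For $\gamma$ large in terms of $\alpha$ we put $\hat p=\mathcal S(X_s,G_\alpha,u)$. By (\ref{pbounds}) it satisfies the constraints defining $\mathcal K$.

\emph{The flux.} Let
$$
E=\kappa z^\alpha\PP\hat p-\kappa\PP(\chi_sG_0)+\alpha\,\frac{1+H}z\in\YY ,
$$
and define
\begin{equation}\label{defT}
L_s(\hat a,\hat b,\hat H)=\kappa\PP\chi_s+E,\qquad \hat s=\max\{-1,\min\{1,s-\hat a\}\}.
\end{equation}
To estimate $E$ we write
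\begin{align*}
z^\alpha\PP\hat p-\PP(\chi_sG_0)={}&z^\alpha\PP(\hat p-\chi_sG_\alpha)+\big[z^\alpha\PP(\chi_sG_\alpha)-\PP(r^\alpha\chi_sG_\alpha)\big]\\
&+\PP\big(\chi_s(r^\alpha G_\alpha-G_0)\big).
\end{align*}
We split each argument of $\PP$ by $1=\zeta+(1-\zeta)$. The part with $\zeta$ is measured in $C^{5/4}$ and the other part in $L_1(A)$, as in Lemma \ref{lP}(b),(c). By (\ref{plimit}), the first term tends to zero in $\YY$ as $\gamma\to\infty$, uniformly on $\mathcal K$. The second is $O(\alpha)$ by Lemma \ref{lP}(d), and the third is $O(\alpha)$ by (\ref{Gclose}). The norms of $L_s^{-1}$ are bounded. So we can choose $\alpha_0$, and then $\gamma_0(\alpha)$ for $\alpha\le\alpha_0$, such that
\begin{equation}\label{near}
|\hat a-a_s|+|\hat b-b_s|+|\hat H-H_s|_{5/4}<\varepsilon\qquad\mbox{for }\gamma\ge\gamma_0(\alpha).
\end{equation}
Hence $\mathcal T(\mathcal K)\subset\mathcal K$.

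The map $\mathcal T$ is continuous. Indeed, along a convergent sequence in $\mathcal K$ the fields $u$ converge uniformly on $A$ by (\ref{estV}), and the functions $\hat p$ by Lemma \ref{lT}. The triples $(\hat a,\hat b,\hat H)$ are precompact in the uniform norm. By Lemma \ref{lP}(a),(c) we may pass to the limit in (\ref{defT}) at each point of $\HH$, and the injectivity of $L_s$ identifies the limit.

By the Schauder theorem $\mathcal T$ has a fixed point. If $\hat a>0$ there, then $\hat s=s$ forces $s=-1$. But for $s=-1$ we have $\hat a<0$ by (\ref{near}). The case $\hat a<0$ is excluded in the same way, so $\hat a=0$. Now (\ref{defT}) reads
$$
W_0'-\alpha\,\frac{1+H}z=\kappa z^\alpha\PP p .
$$
The left side equals $z^\alpha W_\alpha'$, so (\ref{wall}) holds. Lemma \ref{lV} gives (\ref{stokes})$_{1,3}$ and $\eta\dv u=p-G_\alpha$. Then (\ref{logistic}) is (\ref{stokes})$_2$. The lower bound for $u^{(1)}$ was shown above, and the one for $p$ is in (\ref{pbounds}). $\square$

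\smallskip
It remains to close the streamlines in a bounded region. We lead the gas back through a second, reversed copy of the same flow, flattened so that it is not singular.

\smallskip
\emph{Proof of Theorem \ref{t1}.} \emph{Step 1: a flow with compact support.} Choose smooth real functions $\Xi$, $\psi$, $\varrho$ on $\bar\HH$ as follows.
\begin{itemize}
\item $\Xi=x$ near $0$, $\Xi=-(x+1)$ near $-1$, $\Xi=1$ for $r\ge2$, and $\Xi$ has no other zeros on the real axis.
\item $\psi\ge0$, $\psi=1$ for $r\le2$, and $\psi=0$ for $r\ge3$.
\item $\varrho=|z+1|^2$ near $-1$, $\varrho>0$ for $z\neq-1$, and $\varrho=1$ for $|z+1|\ge\frac12$.
\end{itemize}
The map $\Theta=\varrho\,(\Xi+iy\psi)$ sends $\bar\HH$ to $\bar\HH$ and the real axis to itself. It vanishes only at $0$ and $-1$. It is the identity near $0$ and equals $1$ for $r\ge3$. With $(p,u)$ from Theorem \ref{t2} put
$$
\tilde p=\varrho^\gamma\,(p\circ\Theta),\qquad \tilde u=\varrho^{-1}U,\qquad U=\operatorname{adj}(D\Theta)\,(u\circ\Theta).
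$$
Let $J=\det D\Theta$. The Piola identities $\dv U=J\,(\dv u)\circ\Theta$ and $U\cdot\nabla(p\circ\Theta)=J\,(u\cdot\nabla p)\circ\Theta$ hold for every smooth map, invertible or not. In the next expression the terms with $\nabla\varrho$ cancel, so away from $0$ and $-1$
\begin{equation}\label{cont}
\tilde u\cdot\nabla\tilde p+\gamma\tilde p\dv\tilde u=\varrho^{\gamma-1}J\,(u\cdot\nabla p+\gamma p\dv u)\circ\Theta=0 .
\end{equation}
Away from these two points $\tilde u\in C^{9/4}$ and $\tilde p\in C^{5/4}$. Near $-1$ the map $\Theta$ is a homogeneous cubic in $(x+1,y)$. Hence $\tilde u$ and $\tilde p$ are self-similar under the dilation by $4^{1/3}$ about $-1$, with the exponents $3(1-\alpha)\ge\frac94$ and $2\gamma-3\alpha\ge\frac54$. So they have the same regularity at $-1$ as well. Furthermore, $\tilde u=0$ on the real axis, $(\tilde p,\tilde u)=(p,u)$ near $0$, and $(\tilde p,\tilde u)=(p(1),0)$ for $r\ge3$, where $p(1)>0$.

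\emph{Step 2: insertion into $\Omega$.} After a rigid motion and shrinking $B$, we may assume that $x_0=0$, $\Omega\cap B=\HH\cap B$ and $\partial\Omega\cap B\subset\Gamma_0$. In $\Omega\cap B$ the field $\bar V$ has a stream function which vanishes on $\Gamma_0$ together with its gradient. Cutting it off, we get a smooth solenoidal field $V_1$ which equals $\bar V$ outside $B$ and vanishes on $\Gamma_0$ and for $r\le4l$, with some $l>0$. Let $N=\bar\rho^{\,\gamma}/p(1)$. In $\Omega\cap B$ define
$$
v=V_1+Nl\,\tilde u(\cdot/l),\qquad \rho^\gamma=N\tilde p(\cdot/l),
$$
and put $(\rho,v)=(\bar\rho,\bar V)$ elsewhere. This scaling preserves (\ref{stokes}) and (\ref{cont}). We set
$$
f=v\cdot\nabla v,\qquad g=-\mu\Delta v-(\mu+\nu)\nabla\dv v+\nabla\rho^\gamma .
$$
Near $0$ we have $g=0$, and $f$ has degree $1-2\alpha\ge\frac12$. Hence $f,g\in C^{1/4}(\bar\Omega)$. Properties (i)--(iii) follow from the construction and Theorem \ref{t2}.

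\emph{Step 3: the weak formulation.} We have $v\cdot\nabla\rho^\gamma+\gamma\rho^\gamma\dv v=0$ in $\bar\Omega\setminus\{0\}$. If $\beta$ is constant near zero, then $\beta(\rho)$ is a $C^1$ function of $\rho^\gamma$. The chain rule then gives (\ref{renorm}) for $\phi$ vanishing near the origin. A general $\beta$ is a limit of such functions, with $\beta$ and $\rho\beta'$ converging uniformly. Cutting off $\phi$ at distance $d$ from the origin produces an error $O(d^{2-2\alpha})$. So (\ref{renorm}) holds in full.

With $\beta(\rho)=\rho$ we get $\dv(\rho v\otimes v)=\rho f$, and (\ref{main})$_1$ follows. Let $\bar V=0$. The choices $(\beta,\phi)=(\rho^\gamma,1)$ and $(\rho,|v|^2/2)$ give $\int\rho^\gamma\dv v=0$ and $\int\rho f\cdot v=0$. Testing the definition of $g$ with $v$ then yields the energy equality
$$
\int_\Omega\mu|\nabla v|^2+(\mu+\nu)(\dv v)^2=\int_\Omega(\rho f+g)\cdot v .
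$$
Finally, the total mass is proportional to $\bar\rho$. $\square$

\smallskip
\emph{Proof of Corollary \ref{c1}.} Let $(\rho,v,f,g)$ be the planar solution with $\bar V=0$. For (a) we extend it independently of $x_3$, with zero third components.

For (b) we choose coordinates and a small box, centered at a boundary point, in which the domain coincides with $\{y>0\}$. We take $B$ compactly contained in the cross section of the box, and $(\rho,v,f,g)=(\bar\rho,0,0,0)$ outside the box. Let $\sigma(x_3)\ge0$ be smooth, not identically zero, and supported inside the $x_3$-range of the box. The density $\sigma^{1/\gamma}\rho$ and the velocity $(\sigma v,0)$ satisfy (\ref{renorm}), since they do so on each plane $x_3=\mathrm{const}$. They satisfy (\ref{main})$_1$ with the forces
$$
(\sigma^2f,\,0)\qquad\mbox{and}\qquad\big(\sigma g-\mu\sigma''v,\ \ \sigma'\,[\rho^\gamma-(\mu+\nu)\dv v]\big).
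$$
By Theorem \ref{t1}(ii), the second force is in $L_q$ for $q<2/\alpha$. $\square$

\section{Appendix}

\emph{Proof of Lemma \ref{lP}.} Let $z\in A$. The region $|w|<\frac12$ contributes at most $C|F|_0$ to $\PP F(z)$ and to each of its derivatives. Integrating $|z-\bar w|^{-3}$ over the rest of $\operatorname{supp}F$ gives (a).

In (c) we have $|z-\bar w|\ge c(d)(1+4^j)$ for $w\in4^jA\cap\operatorname{supp}F$. So $|\PP F|+|(\PP F)'|$ is at most
$$
C(d)\,\|F\|_{L_1(A)}\sum_{j\in\mathbb Z}4^{j(2-\alpha)}(1+4^j)^{-3}.
$$

For (b), note that $\int_\HH(z-\bar w)^{-3-j}dw=0$ for $j\ge0$, so we may replace $F(w)$ by $F(w)-F(z)$. Since $|z-w|\le|z-\bar w|$, we obtain
$$
|(\PP F)^{(j)}(z)|\le C\,y^{-3/4-j}|F|_{1/4},\qquad j=0,1 .
$$
This bounds $|y\PP F|_{1/4}$. The same argument applies to functions of degree $-1-\alpha$. For $F\in C^{5/4}$, integration by parts gives $(\PP F)'=\PP(\partial_xF)$, so $|(\PP F)^{(j+1)}|\le Cy^{-3/4-j}|F|_{5/4}$. The other two bounds in (b) follow.

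These arguments are valid for complex $\alpha$ with $|\alpha|\le\frac14$. For a fixed $Q$ of degree $0$, the values and the H\"older difference quotients of $z^\alpha\PP(r^{-\alpha}Q)$ are therefore bounded holomorphic functions of $\alpha$. The Schwarz lemma gives (d).

To prove (\ref{repr}) we write $w=x'+it$ and integrate first in $x'$. The function $(z+it-x')^{-3}$ has its only pole in the upper half-plane. By the residue theorem, $\overline{W(w)}$ contributes zero and $W(w)$ contributes $-\pi iW''(z+2it)$. Thus
$$
\PP(\re W)(z)=-2i\int_0^\infty W''(z+2it)\,dt=W'(z).\qquad\square
$$

\smallskip
\emph{Proof of Lemma \ref{lS}.} (a) Since $|F|\le C/r$, the representation follows from the Paley-Wiener theorem in the half-planes $\{y>y_0\}$, $y_0>0$. The degree of $F$ gives $n(4k)=n(k)$. On each horizontal line $\int F_1F_2\,dx=0$. So by the Plancherel theorem
$$
\langle\lambda\re F_1,\re F_2\rangle=\pi\re\int_1^4\!\!\int_0^\infty\lambda(y)\,n_1\bar n_2\,e^{-2ky}\,dk\,dy .
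$$
The integrand and the measure are invariant under $(k,y)\mapsto(k/4,4y)$. Hence we may integrate over $1<k<4$, $y>0$ instead, which gives (\ref{planch}).

(b) Suppose first that $Q$ vanishes near the wall. The function $\varphi(z)Q(w)\re(z-\bar w)^{-3}$ is then integrable over $A\times\HH$. It has joint degree $-4$, so its integral over $\HH\times A$ is the same. Since $\re(z-\bar w)^{-3}=-\re(w-\bar z)^{-3}$, we get from (\ref{repr})
$$
\langle\re\PP Q,\varphi\rangle=-\langle Q,\re\PP\varphi\rangle=-\langle Q,\partial_x\varphi\rangle .
$$
For general $Q$, let $Q_j$ be its restriction to $\sin\theta>1/j$. Then $\PP Q_j\to\PP Q$ locally uniformly in $\HH$, so the Laurent coefficients of $z\PP Q_j$ converge to those of $z\PP Q$. If $zF$ is a finite Laurent sum, the left side of (\ref{dual}) depends on finitely many of these coefficients, and we can pass to the limit. For general $F\in\YY\cap C^1$ we use the Fej\'er means of $zF$, which converge in $C^1$. $\square$

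\end{document}
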